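\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\eqd}{\overset{d}{=}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\allowdisplaybreaks

\title{Canonical correlations for completely random measures\\ with arbitrary margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Span\`o and Lijoi described the canonically correlated pairs of random measures whose margins
are one and the same gamma process. We classify such pairs when the margins are any two finite
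completely random measures without fixed atoms that have complete systems of orthogonal
polynomials. The margins need not be equal or homogeneous. We first show that, unless the pair
is a mixture of an independent pair and a proportional pair, each margin must be a multiple of a
gamma, negative binomial or Poisson process. For these margins we then determine all the joint
Laplace functionals. In every case the pair is, in exactly one way, a mixture of canonically
correlated pairs with independent increments.
\end{abstract}

\section{Introduction}

Among the distributions with two prescribed margins, the theory begun by Lancaster \cite{L58}
singles out those whose conditional expectations are diagonal in the orthogonal polynomials of
the margins. Let $\bm X$ and $\bm Y$ be random vectors in $\R^d$, each with independent
coordinates. For $\bm n\in\mathbb Z_+^d$, let $P_{\bm n}(\bm X)$ be the product over $i$ of the
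monic orthogonal polynomials of degree $n_i$ in $X_i$, and define $\wt P_{\bm n}(\bm Y)$
likewise. A factor of positive degree in a coordinate that vanishes almost surely is read as $0$.
Assuming that both systems are complete, one calls $\bm X$ and $\bm Y$ \emph{canonically
correlated} if
\begin{equation}\label{eq:cc}
\E\big[P_{\bm n}(\bm X)\wt P_{\bm m}(\bm Y)\big]=0\qquad\text{for }\bm n\ne\bm m .
\end{equation}
The joint law is then determined by the \emph{canonical correlations} $\rho_{\bm n}$, the inner
products of $P_{\bm n}(\bm X)$ and $\wt P_{\bm n}(\bm Y)$ after normalisation. For $d=1$ and
identical gamma margins, Griffiths \cite{G69} showed that the possible sequences $(\rho_n)$ are
the moment sequences on $[0,1]$. See \cite{K98,Le08,G14} for other margins in finite dimension.

Two random measures are canonically correlated if their values on any finite family of disjoint
sets are. Griffiths and Milne \cite{GM78} studied such pairs with identical Poisson margins.
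Span\`o and Lijoi \cite[Theorem 4]{SL} represented the Laplace functional of such pairs with
identical gamma margins by means of a random kernel. Here we solve the problem without choosing
the margins in advance.

Let $\Xc$ be a Polish space; all subsets considered are Borel. A completely random measure (CRM)
$\mu$ with no fixed atoms and no deterministic part satisfies \cite{Ki67}
\[
\E\, e^{-\mu(f)}=\exp\Big\{-\int_{\Xc\times(0,\infty)}(1-e^{-yf(x)})\,\nu(\dd x,\dd y)\Big\},
\qquad \nu(\{x\}\times(0,\infty))=0\ \text{ for all }x .
\]
We call such a CRM \emph{regular} if $\nu\neq0$, $\mu(\Xc)$ has moments of all orders, and
polynomials are dense in $L^2$ of the law of each $\mu(A)$. The last two conditions are those
needed for the definition of canonical correlation, and they hold if $\mu(\Xc)$ has an
exponential moment. A deterministic part would not affect \eqref{eq:cc}. Fixed atoms are
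excluded, as in \cite{SL}, because a single fixed atom already carries the whole Lancaster
problem for two nonnegative random variables.

Call a pair $(\mu_1,\mu_2)$ \emph{trivial} if its law is
\begin{equation}\label{eq:triv}
p\,\mathrm{Law}(\mu_1,c\mu_1)+(1-p)\,\mathrm{Law}(\mu_1)\otimes\mathrm{Law}(\mu_2)
\end{equation}
for some $p\in[0,1]$ and $c>0$. If $p>0$ this forces $\mu_2\eqd c\mu_1$. Trivial pairs are
canonically correlated. Our main result, Theorem~\ref{thm:main}, lists all other canonically
correlated pairs of regular CRMs. It goes beyond \cite[Theorem 4]{SL} in three ways.
\begin{enumerate}
\item The form of the margins is a conclusion. One non-trivial canonically correlated coupling
forces each margin to be a constant multiple of a gamma, negative binomial or Poisson CRM
(Theorem~\ref{thm:rigid}).
\item All couplings of such margins are found, for arbitrary parameter measures and for margins
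of different types. For different types there is a positivity condition that cannot be reduced
to a bound on the support of the kernel (Section~\ref{sec:mixed}).
\item The law of the random kernel is unique. Hence, for any fixed margins, the canonically
correlated laws form a simplex whose extreme points are those with independent increments.
\end{enumerate}

These three families are the nonnegative infinitely divisible members of Meixner's class
\cite{M34,Mo82}. Eagleson \cite{E64} and Lancaster \cite{L75} constructed canonically correlated
variables in that class from common summands. The closest result to Theorem~\ref{thm:rigid} that
we know is one-dimensional: if $(z^n)$ is a canonical correlation sequence for a law on the
half-line for \emph{every} $z\in[0,1]$, then the law is gamma, negative binomial or Poisson
(see \cite{BL94,Le08}). In Theorem~\ref{thm:rigid} only one coupling is given, its correlations
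are unknown, and its margins may differ.

Section~2 treats random vectors. Section~3 gives criteria for membership of the Meixner class.
The classification is proved in Section~4. Section~5 contains examples, and Section~6 a
consequence for Markov processes.

\section{Canonical correlations for product measures}

The first lemma is a multivariate form of the moment argument of Griffiths \cite{G69} and Tyan
and Thomas \cite{TT75}, used also in \cite{GM78,SL}. Write
$h_{\bm n}=\E P_{\bm n}(\bm X)^2$ and $\wt h_{\bm n}=\E\wt P_{\bm n}(\bm Y)^2$.

\begin{lem}\label{lem:Z}
Let $\bm X,\bm Y\in\R_+^d$ be canonically correlated, each coordinate being either unbounded or
almost surely $0$. There are bounded random vectors $\bm Z,\wt{\bm Z}\in\R_+^d$, unique in law,
with $Z_i=0$ if $X_i\equiv0$ and $\wt Z_i=0$ if $Y_i\equiv0$, such that
\begin{equation}\label{eq:Z}
\E[\wt P_{\bm n}(\bm Y)\mid\bm X]=\E[\bm Z^{\bm n}]\,P_{\bm n}(\bm X),\qquad
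\E[P_{\bm n}(\bm X)\mid\bm Y]=\E[\wt{\bm Z}^{\bm n}]\,\wt P_{\bm n}(\bm Y).
\end{equation}
Moreover,
\begin{equation}\label{eq:Zb}
\E[\bm Z^{\bm n}]\,h_{\bm n}=\E[\wt{\bm Z}^{\bm n}]\,\wt h_{\bm n},\qquad
\E[\bm Z^{\bm n}]\,\E[\wt{\bm Z}^{\bm n}]\le1,
\end{equation}
and the last product is $\rho_{\bm n}^2$, with $\rho_{\bm n}\geq 0$, when
$h_{\bm n}\wt h_{\bm n}>0$.
\end{lem}

\begin{proof}
By \eqref{eq:cc} and completeness, $\E[\wt P_{\bm n}(\bm Y)\mid\bm X]=m_{\bm n}P_{\bm n}(\bm X)$
for constants $m_{\bm n}$, which we set to $0$ if $h_{\bm n}=0$. Define $\wt m_{\bm n}$
symmetrically. To construct $\bm Z$ we may discard the coordinates with $X_i\equiv0$. For almost
every $\bm x$, $\E[\bm Y^{\bm n}\mid\bm X=\bm x]$ equals $m_{\bm n}\bm x^{\bm n}$ plus a
combination of monomials $\bm x^{\bm k}$ with $\bm k\le\bm n$, $\bm k\neq\bm n$. Choose such
points $\bm x$ with $\min_ix_i\to\infty$. The mixed moments of the conditional law of
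$(Y_i/x_i)_i$ tend to the $m_{\bm n}$. These laws are therefore tight, and by uniform
integrability any limit point has moments $m_{\bm n}$. This gives $\bm Z$, and $\wt{\bm Z}$ is
obtained in the same way.

Both $m_{\bm n}h_{\bm n}$ and $\wt m_{\bm n}\wt h_{\bm n}$ equal
$\E[P_{\bm n}(\bm X)\wt P_{\bm n}(\bm Y)]$. With the Cauchy--Schwarz inequality this gives
\eqref{eq:Zb} and the formula for $\rho_{\bm n}$. If $\E Z_i=0$ then $Z_i=0$. Otherwise
$\E\wt Z_i>0$ and $\E Z_i^k\le1/\E\wt Z_i^k\le(\E\wt Z_i)^{-k}$ for all $k$. So $\bm Z$ is
bounded, and its moments determine its law. The same holds for $\wt{\bm Z}$.
\end{proof}

It is convenient to put the gamma and negative binomial laws on one scale. For $s\ge0$ let
\[
v(s)=\frac{q}{1-q}\big(1-e^{-(1-q)s}\big)\quad(0<q<1),\qquad v(s)=s\quad(q=1).
\]
A variable $X$ has \emph{type $q$} and shape $a\geq0$ if $\E e^{-sX}=e^{-a\eta(s)}$ with
$\eta=\log(1+v)$. Type $1$ is the gamma law. Type $q<1$ is the negative binomial law on
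$(1-q)\mathbb Z_+$ with L\'evy measure $a\sum_{k\ge1}k^{-1}q^k\delta_{(1-q)k}$. Put
$\theta=v/(1+v)$, which increases from $0$ to $q$. For the \emph{Poisson type} put
$\eta(s)=\theta(s)=1-e^{-s}$. The classical formulae for Laguerre, Meixner and Charlier
polynomials \cite{M34,E64} read
\begin{equation}\label{eq:gf}
\frac{e^{-sX}}{\E e^{-sX}}=\sum_{n\ge0}\Big(-\frac{\theta(s)}{q}\Big)^n\frac{P_n(X)}{n!}
\quad\text{in }L^2,\qquad h_n=n!\,(a)_n\,q^n ,
\end{equation}
where $(a)_n=a(a+1)\cdots(a+n-1)$. In the Poisson case, replace $q$ by $1$ and $(a)_n$ by $a^n$.
Subscripts $1,2$ on $q,v,\eta,\theta$ refer to the two margins, and
\[
R=(q_1q_2)^{-1/2}.
\]

\begin{lem}\label{lem:fd}
Let $\bm X$ have independent coordinates of one of these types, with shapes $a_i$. Let $\bm Y$
have independent coordinates of the same or another type, with shapes $b_i$. Put
$\vartheta_i=\theta_1(s_i)\theta_2(t_i)$ and
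$\Psi=\E e^{-\bm s\cdot\bm X-\bm t\cdot\bm Y}/(\E e^{-\bm s\cdot\bm X}\,\E e^{-\bm t\cdot\bm Y})$.
Suppose that $\bm X$ and $\bm Y$ are canonically correlated.
\begin{enumerate}
\item[(a)] If neither type is Poisson, then $\Psi=\E\prod_i(1-\zeta_i\vartheta_i)^{-a_i}$, where
$\zeta_i=Z_i/q_2\in[0,R]$.
\item[(b)] If both are Poisson, then $\Psi=\E\exp\sum_ia_iZ_i\vartheta_i$, where
$a_iZ_i\le\sqrt{a_ib_i}$.
\item[(c)] If exactly one is Poisson, then $\bm X$ and $\bm Y$ are independent.
\end{enumerate}
Conversely, if $\Psi$ is a convergent power series in $\vartheta_1,\dots,\vartheta_d$ for small
$\bm s,\bm t$, then $\bm X$ and $\bm Y$ are canonically correlated.
\end{lem}

\begin{proof}
For a coordinate with $a_i>0$, \eqref{eq:Zb} gives $(\E Z_i^n)^2\le\wt h_n/h_n$. Take $2n$-th
roots and let $n\to\infty$. This gives $Z_i\le\sqrt{q_2/q_1}$ in (a) and $Z_i\le\sqrt{b_i/a_i}$
in (b). In (c) we may assume that $\bm Y$ is the Poisson vector, and we get $\bm Z=\bm0$, which
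means independence. By \eqref{eq:gf}, any coupling satisfies
\[
\Psi=\sum_{\bm n,\bm m}\E[P_{\bm n}(\bm X)\wt P_{\bm m}(\bm Y)]
\prod_i\frac{(-\theta_1(s_i)/q_1)^{n_i}\,(-\theta_2(t_i)/q_2)^{m_i}}{n_i!\,m_i!},
\]
with absolute convergence by Cauchy--Schwarz. Inserting \eqref{eq:Z} gives the formulae in (a)
and (b). Comparing coefficients gives the converse.
\end{proof}

\section{Addition formulae and the Meixner class}

Let $\mu$ be a regular CRM. The $n$-th cumulant of $\mu(A)$ is
$\kappa_n(A)=\int_{A\times(0,\infty)}y^n\,\dd\nu$. The $\kappa_n$ are finite, non-atomic and
mutually equivalent measures. We call $\mu$ a \emph{Meixner CRM} if, after multiplication by a
positive constant,
\begin{equation}\label{eq:meixner}
\E\,e^{-\mu(f)}=\exp\Big\{-\int_\Xc\eta(f(x))\,\alpha(\dd x)\Big\}
\end{equation}
for one of the functions $\eta$ of Section~2 and a finite non-atomic \emph{parameter measure}
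$\alpha$.

Fix a set $S$ with $\kappa_2(S)>0$. Put $k_n=\kappa_n(S)/\kappa_2(S)$ and consider the formal
series $\Phi(u)=\sum_{n\ge2}k_nu^n/n!$. We call $\mu(S)$ a \emph{Meixner variable} if
\begin{equation}\label{eq:ode}
\Phi''=1+\beta\,\Phi'+\gamma\,(\Phi')^2
\end{equation}
for some real $\beta,\gamma$. In that case $\Phi$ converges near $0$, and \eqref{eq:ode} says
that $\mu(S)$ generates an exponential family with quadratic variance function. The support of
$\mu(S)$ is unbounded and has infimum $0$. By the classification in \cite{M34,Mo82}, $\mu(S)$ is
then a positive multiple of a gamma, negative binomial or Poisson variable. Equation
\eqref{eq:ode} expresses each $k_n$ as a polynomial in $\beta,\gamma$; in particular
\begin{equation}\label{eq:k}
k_3=\beta,\quad k_4=\beta^2+2\gamma,\quad k_5=\beta^3+8\beta\gamma,\quad
k_6=\beta^4+22\beta^2\gamma+16\gamma^2 .
\end{equation}

Whether or not \eqref{eq:ode} holds, let $u(w)$ be the compositional inverse of $\Phi'$.
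Following \cite{Mo82,F86}, define monic polynomials $M_{n,t}$ by
\[
\sum_{n\ge0}M_{n,t}(x)\frac{w^n}{n!}=\exp\{x\,u(w)-t\,\Phi(u(w))\}.
\]
Then $M_{0,t}=1$, $M_{1,t}(x)=x$, and
\begin{equation}\label{eq:add}
M_{n,2t}(x+y)=\sum_{l=0}^n\binom nlM_{l,t}(x)M_{n-l,t}(y).
\end{equation}
Put $H(w_1,w_2)=\Phi(u(w_1)+u(w_2))-\Phi(u(w_1))-\Phi(u(w_2))$. Define symmetric arrays of
numbers $H_{ij}$ and of polynomials $g_{ij}(t)$ by
\[
H=\sum_{i,j}H_{ij}\frac{w_1^iw_2^j}{i!\,j!},\qquad
e^{tH}=\sum_{i,j}g_{ij}(t)\frac{w_1^iw_2^j}{i!\,j!}.
\]
Multiplying two generating functions shows that
\begin{equation}\label{eq:gram}
\E[M_{i,t}(X)M_{j,t}(X)]=g_{ij}(t)
\end{equation}
whenever $X$ is centred and has cumulants $tk_l$ for $2\le l\le i+j$.

\begin{lem}\label{lem:H}
\begin{enumerate}
\item[(i)] $H_{11}=1$, and all other $H_{ij}$ with $\min(i,j)\le1$ vanish. Consequently
$g_{i0}=0$ for $i\ne0$, $g_{i1}=0$ for $i\ne1$, and
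\[
g_{11}=t,\qquad g_{22}=2t^2+tH_{22},\qquad g_{i2}=tH_{i2}\ \ (i\ge3),\qquad
g_{jj}=j!\,t^j+\text{lower powers of }t .
\]
\item[(ii)] If $\mu(S)$ is a Meixner variable, then $H_{ij}=0$ for $i\ne j$. If it is not, then
$H_{i2}\ne0$ for some $i\ge3$.
\item[(iii)] Suppose that $H_{ij}=0$ for all distinct $i,j<n$. Then $g_{ij}=0$ for these $i,j$,
and $g_{nj}=tH_{nj}$ for $j<n$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H(w,0)=0$ and $\partial_2H(w,0)=\Phi'(u(w))=w$. Part (i) follows on expanding $e^{tH}$.
Next, $\partial_2^2H(w,0)=\Phi''(u(w))-1+u''(0)w$, which is a polynomial of degree at most $2$
exactly when \eqref{eq:ode} holds. This proves the second half of (ii). Under \eqref{eq:ode} the
polynomials $M_{n,t}$, with $t=\kappa_2(S)$, are orthogonal for the centred law of $\mu(S)$
\cite[Section 8]{Mo82}. So $e^{tH}$, and hence $H$, is a series in $w_1w_2$. For (iii), every
monomial of $H$ is divisible by $w_1w_2$. If a product of two or more of them has degree at most
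$n$ in each variable, then each factor has both degrees below $n$, and the product is a power of
$w_1w_2$. Only the term $tH$ of $e^{tH}$ therefore contributes to the coefficients in question.
\end{proof}

We shall use Lyapunov's convexity theorem in the following form. Given finitely many finite
non-atomic measures, a set $B$ and $\tau\in[0,1]$, some subset of $B$ carries the fraction
$\tau$ of the mass of $B$ for each of them.

\begin{lem}\label{lem:ball}
Let $\sigma\ge\kappa_2$ be a finite non-atomic measure and let $\delta>0$. Suppose that
$\kappa_2(S')>0$ and $\mu(S')$ is a Meixner variable whenever $\sigma(S\triangle S')<\delta$.
Then $\mu$ is a Meixner CRM.
\end{lem}

\begin{proof}
Let $B$ be contained in $S$ or in $S^c$, with $\sigma(B)<\delta$. For $\tau\in[0,1]$ choose
$B_\tau\subset B$ with $\kappa_n(B_\tau)=\tau\kappa_n(B)$ for $n\le6$. The vectors
$(k_3,\dots,k_6)$ of the sets $S\triangle B_\tau$ fill the segment between those of $S$ and
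$S\triangle B$. Thus \eqref{eq:k} holds along this segment, which we parametrise affinely. Since
$k_5=4k_3k_4-3k_3^3$ is affine, its cubic term vanishes, so $\beta=k_3$ is constant. Then
$\gamma$ is affine, and the formula for $k_6$ shows that it is constant too.

Now $(\beta,\gamma)$ determines $\Phi''$, which is the moment generating function of
$y^2\nu(S,\dd y)/\kappa_2(S)$. Hence $\nu(S\triangle B,\cdot)$ is a multiple of $\nu(S,\cdot)$,
and so is $\nu(B,\cdot)$. Every set is a finite disjoint union of such sets $B$. So $\nu$ is the
product of a measure on $\Xc$ and the L\'evy measure of the Meixner variable $\mu(S)$.
\end{proof}

\section{Dependent completely random measures}

Throughout this section $\mu_1$ and $\mu_2$ are regular CRMs on one probability space, with
cumulant measures $\kappa_{1,n}$ and $\kappa_{2,n}$. We write $\sigma_j=\kappa_{j,2}$ and
\[
X_A=\mu_1(A)-\E\mu_1(A),\qquad Y_A=\mu_2(A)-\E\mu_2(A).
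\]
The following is Definition~1 of \cite{SL}, without the requirement of equal margins.

\begin{defi}
The pair $(\mu_1,\mu_2)$ is \emph{canonically correlated} if $(\mu_1(A_i))_{i\le d}$ and
$(\mu_2(A_i))_{i\le d}$ satisfy \eqref{eq:cc} for all $d$ and all disjoint $A_1,\dots,A_d$.
\end{defi}

For such a pair, Lemma~\ref{lem:Z} attaches vectors $(Z_{A_i})_i$ and $(\wt Z_{A_i})_i$ to each
disjoint family. Their laws are consistent under passage to subfamilies. By \eqref{eq:Z},
\begin{equation}\label{eq:C}
C(A_1,\dots,A_d):=\E\prod_iX_{A_i}Y_{A_i}
=\E\prod_i\sigma_1(A_i)Z_{A_i}=\E\prod_i\sigma_2(A_i)\wt Z_{A_i}.
\end{equation}
The function $C$ is additive in each argument, because the cross terms produced by splitting a
set vanish by \eqref{eq:cc}. Since $0\le C(A)\le\sqrt{\sigma_1(A)\sigma_2(A)}$, the covariance
$A\mapsto C(A)$ is a finite non-atomic measure.

\subsection{Margins that admit dependence}

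Let the pair be canonically correlated. Let $\Oc$ be the class of sets $S$ such that $C(S)>0$
and at least one of $\mu_1(S),\mu_2(S)$ is not a Meixner variable. For $S\in\Oc$ put
\[
c_S=\sqrt{\sigma_2(S)/\sigma_1(S)},\qquad p_S=C(S)/\sqrt{\sigma_1(S)\sigma_2(S)} .
\]
A sequence $(\Dc_\ell)_{\ell\ge0}$ of partitions of $S$ is \emph{$L$-balanced} if
$\Dc_0=\{S\}$, each cell of $\Dc_\ell$ is the union of two cells of $\Dc_{\ell+1}$, and
$\kappa_{j,n}(D)=2^{-\ell}\kappa_{j,n}(S)$ for $D\in\Dc_\ell$, $j=1,2$ and $n\le L$. Such
sequences exist by Lyapunov's theorem.

\begin{prop}\label{prop:local}
Let $S\in\Oc$. Then $\mu_2(S)\eqd c_S\mu_1(S)$. Moreover, there is $L$ such that, for every
$L$-balanced sequence and all large $\ell$, the variables $Z_D$, $D\in\Dc_\ell$, are almost
surely equal. Their common value is $c_S$ with probability $p_S$, and $0$ otherwise.
\end{prop}

\begin{proof}
Rescale so that $\sigma_1(S)=\sigma_2(S)=1$. Let $M,H,g$ be the objects of Section~3 for
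$\mu_1(S)$, and $\wt M,\wt H,\wt g$ those for $\mu_2(S)$. By Lemma~\ref{lem:H}(ii) there is a
least $n$ such that $(H_{nj},\wt H_{nj})\ne(0,0)$ for some $j<n$. Take the least such $j$, so
that $2\le j<n$. We shall prove the assertion for both $Z$ and $\wt Z$, so by symmetry we may
assume that $H_{nj}\ne0$. Then $\mu_1(S)$ is not Meixner, and $H_{i_02}\ne0$ for some $i_0\ge3$.
Take $L\ge\max(2n,i_0+2)$. If $\mu_2(S)$ is not Meixner either, make $L$ satisfy the
corresponding bound for $\wt H$ as well. This choice justifies every use of \eqref{eq:gram}
below. We write $t=2^{-\ell}$.

\smallskip\noindent\emph{Step 1: the $Z_D$ coincide.}
This step is a variant of the quadratic regression argument of Laha and Lukacs \cite{LL60}. Let
$A,B$ be distinct cells of $\Dc_\ell$ and $U=A\cup B$. By Lemma~\ref{lem:H}(i), the polynomials
$M$ and $\wt M$ of degree at most $2$ are the orthogonal ones, with parameter $t$ for $A,B$ and
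$2t$ for $U$. For $i\in\{2,i_0\}$ we compute $\E[M_{i,2t}(X_U)\wt M_{2,2t}(Y_U)]$ twice: from
\eqref{eq:Z} for the family $\{U\}$, and from \eqref{eq:add} and \eqref{eq:Z} for $\{A,B\}$.
The result is
\[
\E[Z_U^2]\,g_{i2}(2t)=\E[Z_A^2+Z_B^2]\,g_{i2}(t)+4t^2\,\E[Z_AZ_B]\,\mathbf 1_{\{i=2\}} .
\]
For $i=i_0$ this gives $2\E Z_U^2=\E[Z_A^2+Z_B^2]$. Since $g_{22}(2t)-2g_{22}(t)=4t^2$, the case
$i=2$ then gives $\E Z_U^2=\E[Z_AZ_B]$. Hence $\E(Z_A-Z_B)^2=0$.

Let $W_\ell$ be the common value of the $Z_D$, $D\in\Dc_\ell$. For distinct cells,
$C(D_1,\dots,D_k)=t^k\E W_\ell^k$. By the additivity of $C$, the number $r_k=\E W_\ell^k$ does
not depend on $\ell$ once $2^\ell\ge k$. Also $r_1=C(S)>0$, so $r_k>0$ for all $k$. If
$\mu_2(S)$ is not Meixner, the same argument gives a common value $\wt W_\ell$ of the $\wt Z_D$,
and \eqref{eq:C} shows that $\E\wt W_\ell^k=r_k$ for $2^\ell\ge k$.

\smallskip\noindent\emph{Step 2: $r_j=r_n$.}
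Let $D\in\Dc_\ell$ with $2^\ell\ge n$. By Lemma~\ref{lem:H}(iii), the $M_{l,t}$ with $l<n$ are
the orthogonal polynomials of $X_D$, and the one of degree $n$ is
\[
M_{n,t}-\sum_{l=j}^{n-1}\frac{tH_{nl}}{g_{ll}(t)}M_{l,t}.
\]
The same holds for $Y_D$ with tildes. So \eqref{eq:Z} gives
\begin{equation}\label{eq:e}
\E[\wt M_{n,t}(Y_D)\mid X_D]-r_nM_{n,t}(X_D)=e_t(X_D),\qquad
e_t=t\sum_{l=j}^{n-1}\Big(\frac{r_l\wt H_{nl}}{\wt g_{ll}(t)}-\frac{r_nH_{nl}}{g_{ll}(t)}\Big)M_{l,t}.
\end{equation}
Multiplying by $M_{n,t}(X_D)$ and using $g_{nl}=tH_{nl}$, we get
\begin{equation}\label{eq:F}
\E\big[M_{n,t}(X_D)\{\wt M_{n,t}(Y_D)-r_nM_{n,t}(X_D)\}\big]=tF(t),
\end{equation}
where $F$ is the rational function
\[
F(t)=t\sum_{l=j}^{n-1}H_{nl}\Big(\frac{r_l\wt H_{nl}}{\wt g_{ll}(t)}-\frac{r_nH_{nl}}{g_{ll}(t)}\Big).
\]
Now let $2^{\ell-1}\ge n$, and let $A,B\in\Dc_\ell$ be the two halves of a cell
$U\in\Dc_{\ell-1}$. We claim that
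\[
\E[\wt M_{n,2t}(Y_U)\mid X_A,X_B]-r_nM_{n,2t}(X_U)=e_t(X_A)+e_t(X_B).
\]
Indeed, expand both polynomials by \eqref{eq:add}. The terms with $0<l<n$ cancel, because
$\E[Z_A^lZ_B^{n-l}]=r_n$, and the other two are given by \eqref{eq:e}. Multiply this identity by
$M_{n,2t}(X_U)$ and take expectations. By \eqref{eq:add},
$\E[M_{n,2t}(X_U)\mid X_A]=M_{n,t}(X_A)$, and similarly for $B$. So \eqref{eq:F} yields
$F(2t)=F(t)$.

The rational function $F$ thus takes the same value at infinitely many points, and is constant.
We may therefore let $t\to\infty$ in its formula. By Lemma~\ref{lem:H}(i),
\[
t^{j-1}F(t)\longrightarrow H_{nj}(r_j\wt H_{nj}-r_nH_{nj})/j! .
\]
As $j\ge2$, the constant is $0$, and so is this limit. Hence $r_j\wt H_{nj}=r_nH_{nj}\ne0$. In
particular $\mu_2(S)$ is not Meixner, by Lemma~\ref{lem:H}(ii). We can now exchange the two
margins and obtain $r_jH_{nj}=r_n\wt H_{nj}$. The two equations give $r_j=r_n$.

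\smallskip\noindent\emph{Step 3: $W_\ell$ is $0$ or $1$.}
The sequence $(r_k)$ is log-convex by Cauchy--Schwarz, and $r_k^2\le1$ by \eqref{eq:Zb}. The
ratios $r_{k+1}/r_k$ are therefore non-decreasing and at most $1$. So $r_j=r_n$ forces
$r_j=r_{j+1}=r_{j+2}$. For large $\ell$ this says that $\E[W_\ell^j(1-W_\ell)^2]=0$, and the
same holds for $\wt W_\ell$. Both variables are thus Bernoulli with mean $p=r_1=p_S$. By
Lemma~\ref{lem:Z}, $\rho_{\bm k}=p$ for the family $\Dc_\ell$ and every $\bm k\ne\bm0$.

\smallskip\noindent\emph{Step 4: the margins agree.}
For $D\in\Dc_\ell$, let $T_D$ be the unitary operator taking the orthonormal polynomials of
$Y_D$ to those of $X_D$. Let $A\ne B$ be cells. Take bounded nonnegative functions
$f_A,f_B,\wt f_A,\wt f_B$ that have mean one at $X_A,X_B,Y_A,Y_B$ respectively. Step~3 gives
\begin{equation}\label{eq:tensor}
0\le\E[f_A(X_A)f_B(X_B)\wt f_A(Y_A)\wt f_B(Y_B)]
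=1-p+p\,\langle f_A,T_A\wt f_A\rangle\langle f_B,T_B\wt f_B\rangle .
\end{equation}
The numbers $\langle f_B,T_B\wt f_B\rangle$ are not bounded above. Otherwise, taking
$f_A=\wt f_A=1$ and normalised indicators for $f_B,\wt f_B$, we would find that the law of
$(X_B,Y_B)$ has a bounded density with respect to the product of its margins. Its canonical
correlations would then be square summable, whereas $\rho_k=p>0$ for all $k\ge1$.

It follows from \eqref{eq:tensor} that $\langle f_A,T_A\wt f_A\rangle\ge0$ always. So $T_A$ is a
positive operator with $T_A1=1$ and $T_A^*1=1$. It is therefore the conditional expectation
operator of a coupling of the laws of $X_A$ and $Y_A$. In that coupling the two variables are
centred, have variance $t$ and have correlation $1$, so they are equal. Thus $X_A\eqd Y_A$, and
summing over cells gives $X_S\eqd Y_S$. The supports of $\mu_1(S)$ and $\mu_2(S)$ both have
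infimum $0$, so $\mu_1(S)\eqd\mu_2(S)$.
\end{proof}

\begin{thm}\label{thm:rigid}
If a canonically correlated pair of regular CRMs is not trivial, then both margins are Meixner
CRMs.
\end{thm}

\begin{proof}
Suppose that one margin is not a Meixner CRM. If $C(\Xc)=0$, then every $Z_A$ vanishes and the
margins are independent. Assume therefore that $C(\Xc)>0$.

Give the Borel sets the pseudometric $(\sigma_1+\sigma_2)(A\triangle B)$. All the
$\kappa_{j,n}$ are continuous for it, so $A\mapsto\mu_j(A)$ is continuous in every $L^r$. The
class $\{C>0\}$ is open, and it is dense because arbitrarily small sets of positive $C$-measure
exist. The Meixner property is a family of polynomial identities among the $k_n$, so $\Oc$ is
open. By Lemma~\ref{lem:ball}, $\Oc$ is dense.

On the space of disjoint pairs $(A,B)$, the maps to $A$, to $B$ and to $A\cup B$ are continuous
and open. For openness, use the pair $(A',B\setminus A')$ when $A'$ is near $A$, and the pair
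$(A\cap S',S'\setminus A)$ when $S'$ is near $A\cup B$. Hence the pairs for which $A$, $B$ and
$S=A\cup B$ all lie in $\Oc$ are dense.

Fix such a pair, and an $L$ for which Proposition~\ref{prop:local} applies to all three sets.
Take $L$-balanced sequences for $A$ and $B$. The unions $S_i=A_i\cup B_i$ of corresponding cells
form an $L$-balanced sequence for $S$. Fix a large level $\ell$. In the vector $Z$ of the family
of all $A_i$ and $B_i$, the coordinates $Z_{A_i}$ have a common value $W_A\in\{0,c_A\}$, and the
$Z_{B_i}$ have a common value $W_B\in\{0,c_B\}$. Let $W_S\in\{0,c_S\}$ be the common value for
the family $(S_i)$. Put
\[
\lambda=\sigma_1(A)/\sigma_1(S)\in(0,1),\qquad V=\lambda W_A+(1-\lambda)W_B .
\]
Expanding $C(S_1,\dots,S_k)$ by additivity gives $\E W_S^k=\E V^k$ for $k\le4$. Hence
$\E[V^2(V-c_S)^2]=0$ and $\E V>0$. On the other hand,
\[
V\le\lambda c_A+(1-\lambda)c_B\le\big(\lambda c_A^2+(1-\lambda)c_B^2\big)^{1/2}=c_S .
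\]
So $V=c_S$ is possible only if $c_A=c_B$ and $W_A=W_B=c_A$, while $V=0$ means $W_A=W_B=0$.
Therefore $c_A=c_B$, $W_A=W_B$ and $p_A=p_B$. Summing over cells gives
$C(A,B)=p_Ac_A^2\sigma_1(A)\sigma_1(B)$.

The identities $\sigma_2(A)\sigma_1(B)=\sigma_2(B)\sigma_1(A)$ and
$C(A)\sigma_1(B)=C(B)\sigma_1(A)$ extend by continuity to all disjoint pairs. Taking $B=A^c$
shows that $c_A=c$ and $p_A=p$ do not depend on $A$. Rescale so that $c=1$. By continuity again,
for all disjoint $A,B$,
\[
\mu_1(A)\eqd\mu_2(A),\qquad C(A)=p\,\sigma_1(A),\qquad C(A,B)=p\,\sigma_1(A)\sigma_1(B).
\]
Consider any family of at least two disjoint sets of positive $\sigma_1$-measure. The margins
are equal, so \eqref{eq:Zb} gives $Z_A\le1$ for each member $A$. For distinct members,
$\E[Z_A(1-Z_B)]=p-p=0$. So the $Z_A$ all equal one Bernoulli variable of mean $p$, and
$\rho_{\bm n}=p$ for $\bm n\ne\bm0$. These are the canonical correlations of \eqref{eq:triv},
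and they determine the law of the pair.
\end{proof}

\subsection{Directing measures}

Now let $\mu_1,\mu_2$ be Meixner CRMs, scaled as in \eqref{eq:meixner}, with parameter measures
$\alpha_1,\alpha_2$. Put $\alpha=\alpha_1+\alpha_2$. In view of Lemma~\ref{lem:fd}(c), two cases
remain.

\smallskip\noindent\emph{Case A: the types are $q_1\le q_2$, after relabelling if necessary.}
Let $\Kc$ be the set of measures $G$ on $\Xc\times[0,R]$ with first marginal $\alpha_1$.
Equivalently, $G=\alpha_1(\dd x)Q_x(\dd z)$ for a probability kernel $Q$. Put
\[
\psi_G(A;s,t)=\alpha_1(A)\eta_1(s)+\alpha_2(A)\eta_2(t)
+\int_{A\times[0,R]}\log\big(1-z\theta_1(s)\theta_2(t)\big)\,G(\dd x,\dd z).
\]

\noindent\emph{Case B: both types are Poisson.}
Let $\Kc$ be the set of measures $G\le\alpha$ on $\Xc$, and put
\[
\psi_G(A;s,t)=\alpha_1(A)\eta_1(s)+\alpha_2(A)\eta_2(t)-G(A)\theta_1(s)\theta_2(t).
\]

In both cases $\Kc$ is tight and weakly closed, hence compact and metrisable. The function
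$\psi_G$ is additive in $A$, does not depend on $G$ when $st=0$, and satisfies
\begin{equation}\label{eq:bound}
|\psi_G(A;s,t)|\le c(s,t)\,\alpha(A)
\end{equation}
uniformly in $G$. Each map $G\mapsto\psi_G(A;s,t)$ is continuous, because $\mathbf 1_A$ can be
approximated in $L^1(\alpha)$ by bounded continuous functions. These maps separate the points of
$\Kc$: in Case~A, expanding in powers of $\theta_1\theta_2$ recovers all the moments
$\int_{A\times[0,R]}z^k\,\dd G$.

In Case~A with $q_1<1$ we also need, for $z\in[0,R]$, the signed measure
\begin{equation}\label{eq:b}
b_z=(1-\pi_z)\,\delta_0+\pi_z\,\mathcal E_z,\qquad \pi_z=\frac{(1-q_1)q_2z}{1-q_1q_2z}.
\end{equation}
Here $\mathcal E_z$ is the law with mean $1-q_1q_2z$ that is exponential if $q_2=1$, and
geometric on $(1-q_2)\{1,2,\dots\}$ if $q_2<1$. Note that $b_z\ge0$ if and only if $z\le1/q_2$.

\begin{defi}\label{def:adm}
In Case~A, $G\in\Kc$ is \emph{admissible} if the following hold for every set $A$.
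\begin{enumerate}
\item[(A1)] $G(A\times(0,R])\le\alpha_2(A)$.
\item[(A2)] If $q_1<q_2$, then $\int_{A\times[0,R]}b_z^{*k}\,G(\dd x,\dd z)$ is a nonnegative
measure for every $k\ge1$.
\end{enumerate}
In Case~B, $G$ is \emph{admissible} if $G\le\alpha_1\wedge\alpha_2$.
\end{defi}

A function $\psi$ on $\R_+^2$ is a \emph{Laplace exponent} if $e^{-\psi}$ is the Laplace
transform of an infinitely divisible law on $\R_+^2$. Laplace exponents form a convex cone,
closed under pointwise limits that are continuous at the origin. A continuous function that
vanishes at the origin and is smooth on $(0,\infty)^2$ is a Laplace exponent if and only if
$(-1)^{k+l-1}\partial_s^k\partial_t^l\psi\ge0$ whenever $k+l\ge1$. See \cite[Chapter 4]{Bo55}.

\begin{lem}\label{lem:adm}
A measure $G\in\Kc$ is admissible if and only if $\psi_G(A;\cdot,\cdot)$ is a Laplace exponent
for every $A$. In particular, the admissible measures form a compact convex set.
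\end{lem}

\begin{proof}
Fix $A$ and write $\psi=\psi_G(A;\cdot,\cdot)$. In Case~B the claim follows from the uniqueness
of the L\'evy--Khintchine representation, since
\[
\psi=(\alpha_1-G)(A)(1-e^{-s})+(\alpha_2-G)(A)(1-e^{-t})+G(A)(1-e^{-s-t}).
\]
In Case~A put $a_0=G(A\times(0,R])$. As $\theta_1(s)\to q_1$ when $s\to\infty$,
\begin{equation}\label{eq:chi}
\chi(t):=\lim_{s\to\infty}\{\psi(s,t)-\psi(s,0)\}
=(\alpha_2(A)-a_0)\,\eta_2(t)+\int_{A\times(0,R]}\log\big(1+(1-q_1z)v_2(t)\big)\,\dd G .
\end{equation}
Here $0\le1-q_1z<1$. For $0\le c<1$, the function $\log(1+cv_2)$ is a one-dimensional Laplace
exponent. Its L\'evy measure has a density with respect to that of $\eta_2$ which is at most $1$
and tends to $0$ at infinity. By dominated convergence, the signed L\'evy measure of $\chi$ has
a density tending to $\alpha_2(A)-a_0$. So $\chi$ is a Laplace exponent if and only if (A1)
holds for $A$.

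Suppose that $\psi$ is a Laplace exponent, with L\'evy measure $\Lambda$. It has no drift, since
its margins have none. Then $\chi(t)=\int_{\{y_1=0\}}(1-e^{-ty_2})\,\dd\Lambda$, so (A1) is
necessary.

If $q_1=q_2=1$, then
\[
\psi=(\alpha_1(A)-a_0)\eta_1(s)+(\alpha_2(A)-a_0)\eta_2(t)
+\int_{A\times(0,1]}\log\big(1+s+t+(1-z)st\big)\,\dd G .
\]
The integrand is a Laplace exponent, because $(1+s+t+(1-z)st)^{-a}$ is the Laplace transform of
a bivariate gamma law for every $a>0$ and $z\in[0,1]$ (\cite{G69}, \cite[Section 2]{SL}). So
(A1) is also sufficient in this case.

Let $q_1<1$. Put $\xi=e^{-(1-q_1)s}$ and
$\hat b_z(t)=(1-z\theta_2(t))/(1-q_1z\theta_2(t))$. Substituting for $\theta_2$ shows that
$\hat b_z$ is the Laplace transform of \eqref{eq:b}. Since $0\le z\theta_2\le q_1^{-1/2}$, we
have $|q_1\hat b_z|\le\sqrt{q_1}$. Taking logarithms in the identity
\[
(1+v_1)(1-z\theta_1\theta_2)=(1-q_1z\theta_2)\,\frac{1-q_1\xi\,\hat b_z}{1-q_1}
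\]
gives
\begin{equation}\label{eq:series}
\psi(s,t)=\chi(t)+\sum_{k\ge1}\frac{q_1^k}{k}
\Big\{\alpha_1(A)-\xi^k\int_{A\times[0,R]}\hat b_z(t)^k\,\dd G\Big\}.
\end{equation}
The signed measure $\int_{A\times[0,R]}b_z^{*k}\,\dd G$ has total mass $\alpha_1(A)$. If $G$ is
admissible, this measure is nonnegative: by (A2) when $q_1<q_2$, and because $R=1/q_2$ when
$q_1=q_2$. Every term of \eqref{eq:series} is then a Laplace exponent, and so is $\psi$.
Conversely, if $\psi$ is a Laplace exponent, then $\Lambda$ is carried by the lines
$y_1=(1-q_1)k$, $k\ge0$. Comparing coefficients of $\xi^k$ in \eqref{eq:series} identifies its
restriction to the $k$-th line, for $k\geq1$, as
$k^{-1}q_1^k\int_{A\times[0,R]}b_z^{*k}\,\dd G$. This gives (A2).
\end{proof}

An average of signed measures can be positive although some of them are not. The next lemma
shows that this cannot happen here.

\begin{lem}\label{lem:demix}
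Let $G$ be a random element of $\Kc$ such that, for all disjoint $A_1,\dots,A_d$ and all
$s_i,t_i\ge0$,
\begin{equation}\label{eq:mix}
\E\exp\Big\{-\sum_i\big(s_i\mu_1(A_i)+t_i\mu_2(A_i)\big)\Big\}
=\E\exp\Big\{-\sum_i\psi_G(A_i;s_i,t_i)\Big\}.
\end{equation}
Then $G$ is almost surely admissible, and its law is determined by that of $(\mu_1,\mu_2)$. The
pair has independent increments if and only if $G$ is deterministic.
\end{lem}

\begin{proof}
The functions $h_{s,t}(y_1,y_2)=1-e^{-sy_1-ty_2}$, $(s,t)\in\R_+^2\setminus\{0\}$, are linearly
independent. Let $\mathcal H$ be their span, and define a random linear functional $\Lambda_A$
on $\mathcal H$ by $\Lambda_A(h_{s,t})=\psi_G(A;s,t)$. We claim that, for
$h_1,\dots,h_k\in\mathcal H$ and arbitrary sets $A_1,\dots,A_k$,
\begin{equation}\label{eq:fact}
\E\prod_{i=1}^k\Lambda_{A_i}(h_i)
=\lim\sum_{D_1,\dots,D_k}\E\prod_{i=1}^kh_i\big(\mu_1(D_i),\mu_2(D_i)\big).
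\end{equation}
The sum runs over distinct cells $D_i\subset A_i$ of a finite partition of $\Xc$ that refines
all the $A_i$. The limit is taken as $\epsilon=\max_D\alpha(D)\to0$.

By linearity it suffices to take $h_i=h_{s_i,t_i}$. By \eqref{eq:mix}, the summand is then
$\E\prod_i(1-e^{-\psi_G(D_i;s_i,t_i)})$. By \eqref{eq:bound}, replacing each factor by
$\psi_G(D_i;s_i,t_i)$ changes the sum by $O(\epsilon)$, and so does allowing repeated cells. The
additivity of $\psi_G$ now proves \eqref{eq:fact}.

The law of the pair thus determines the expectation of every polynomial in the functions
$G\mapsto\psi_G(A;s,t)$. By the Stone--Weierstrass theorem it determines the law of $G$. If the
pair has independent increments, \eqref{eq:fact} with $k=1,2$ gives
$\E\Lambda_A(h)^2=(\E\Lambda_A(h))^2$, so $G$ is deterministic. The converse is clear from
\eqref{eq:mix}.

It remains to prove admissibility. Fix $A$, numbers $s,t,\delta>0$, and integers $k,l\ge0$ with
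$k+l\ge1$. The functions
\[
h=e^{-sy_1-ty_2}(1-e^{-\delta y_1})^k(1-e^{-\delta y_2})^l,\qquad
h_0=h_{\delta,0}+h_{0,\delta}
\]
lie in $\mathcal H$ and satisfy $0\le h\le h_0$. The variable $V=\Lambda_A(h)$ is bounded. The
quantity $v_0=\Lambda_A(h_0)\ge0$ is not random, since it involves only the margins. By
\eqref{eq:fact},
\[
\E[V^m(v_0-V)^n]\ge0\qquad\text{for all }m,n\ge0 .
\]
If $v_0=0$, the case $m=n=1$ gives $V=0$. Otherwise, Hausdorff's moment theorem shows that
$V/v_0$ has the moments of a law on $[0,1]$, and being bounded it has that law. So $V\ge0$
almost surely.

Now $V=(-1)^{k+l-1}\Delta_1^k\Delta_2^l\psi_G(A;s,t)$, where $\Delta_1,\Delta_2$ are forward
differences of step $\delta$ in the two variables. Take $s,t,\delta$ rational, divide by
$\delta^{k+l}$ and let $\delta\to0$. We find that, almost surely, $\psi_G(A;\cdot,\cdot)$ is a
Laplace exponent for all $A$ in a countable generating algebra. By \eqref{eq:bound} this extends
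to all $A$, and Lemma~\ref{lem:adm} applies.
\end{proof}

\subsection{Laplace functional}

For bounded measurable $f_1,f_2\ge0$ write
\[
\Psi(f_1,f_2)=\frac{\E\,e^{-\mu_1(f_1)-\mu_2(f_2)}}{\E\,e^{-\mu_1(f_1)}\;\E\,e^{-\mu_2(f_2)}} .
\]

\begin{thm}\label{thm:main}
Let $\mu_1,\mu_2$ be regular CRMs. Meixner margins are taken in the scale \eqref{eq:meixner}.
\begin{enumerate}
\item[(A)] Suppose that each margin is a gamma or negative binomial CRM, with types $q_1\le q_2$.
The pair is canonically correlated if and only if, for some random admissible $G$ and all
$f_1,f_2$,
\begin{equation}\label{eq:A}
\Psi(f_1,f_2)=\E\exp\Big\{-\int_{\Xc\times[0,R]}
\log\big[1-z\,\theta_1(f_1(x))\,\theta_2(f_2(x))\big]\,G(\dd x,\dd z)\Big\}.
\end{equation}
\item[(B)] Suppose that both margins are Poisson. The pair is canonically correlated if and only
if, for some random measure $G\le\alpha_1\wedge\alpha_2$ and all $f_1,f_2$,
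\begin{equation}\label{eq:B}
\Psi(f_1,f_2)=\E\exp\Big\{\int_\Xc(1-e^{-f_1})(1-e^{-f_2})\,\dd G\Big\}.
\end{equation}
\item[(C)] For all other margins, the pair is canonically correlated if and only if it is
trivial.
\end{enumerate}
In (A) and (B), these formulae give a bijection between the probability laws on the admissible
set and the canonically correlated laws with the given margins. The pair has independent
increments if and only if $G$ is deterministic.
\end{thm}

\begin{proof}
Part (C) follows from Theorem~\ref{thm:rigid} and Lemma~\ref{lem:fd}(c). By approximation with
simple functions, each of \eqref{eq:A} and \eqref{eq:B} is equivalent to \eqref{eq:mix}.

Suppose that the pair is canonically correlated. Take increasingly fine finite partitions
$\Pi_N$ of $\Xc$ that generate the Borel sets. With the variables that Lemma~\ref{lem:fd}
attaches to $\Pi_N$, define
\[
G_N=\sum_{D\in\Pi_N}\alpha_1|_D\otimes\delta_{\zeta_D}\quad\text{in Case A},\qquad
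G_N=\sum_{D\in\Pi_N}\frac{\alpha_1(D)Z_D}{\alpha(D)}\,\alpha|_D\quad\text{in Case B},
\]
omitting $\alpha$-null cells. By that lemma, $G_N$ is a random element of $\Kc$, and it
satisfies \eqref{eq:mix} whenever the $A_i$ are unions of cells of $\Pi_N$. Since $\Kc$ is
compact, a subsequence converges in law to some $G$. The integrand on the right of
\eqref{eq:mix} is continuous on $\Kc$. So $G$ satisfies \eqref{eq:mix} for sets in the algebra
generated by the $\Pi_N$. Approximation in $\alpha$-measure, using \eqref{eq:bound}, extends
this to all sets. Lemma~\ref{lem:demix} shows that $G$ is admissible and unique in law, and it
gives the criterion for independent increments.

Conversely, \eqref{eq:mix} makes the ratio $\Psi$ of Lemma~\ref{lem:fd} a power series in the
$\vartheta_i$, so it implies canonical correlation.

It remains to see that every law on the admissible set occurs. Let $G$ be a fixed admissible
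measure. By Lemma~\ref{lem:adm}, each $\psi_G(A;\cdot,\cdot)$ is a driftless Laplace exponent.
Its L\'evy measure is countably additive in $A$, and so defines a $\sigma$-finite measure on
$\Xc\times(\R_+^2\setminus\{0\})$. Let $(x_i,y_{1i},y_{2i})$ be the points of a Poisson process
with this intensity. The measures $\mu_j=\sum_iy_{ji}\delta_{x_i}$ have the required margins and
satisfy \eqref{eq:mix} for this $G$. Their joint law depends measurably on $G$, because its
finite-dimensional Laplace transforms do. It can therefore be integrated against any law of $G$.
\end{proof}

\begin{cor}
Every canonically correlated pair of regular CRMs is, in a unique way, a mixture of canonically
correlated pairs with the same margins and with independent increments.
\end{cor}

\begin{proof}
Only case (C) needs comment. There the canonically correlated laws form a single point or the
segment \eqref{eq:triv}. On the segment $\rho_{(1,1)}=p$ and $\rho_{(1,0)}\rho_{(0,1)}=p^2$, so
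the increments are independent exactly at the two endpoints.
\end{proof}

\begin{rmk}
Take $q_1=q_2=1$ and $\alpha_1=\alpha_2$. Then $R=1$ and every kernel $Q$ is admissible. Given
$G$, let $\Gamma$ be a gamma random measure with parameter $G$, and put
$K(\dd x)=\int z\,\Gamma(\dd x,\dd z)$. Formula \eqref{eq:A} becomes
\[
\Psi(f_1,f_2)=\E\exp\int_\Xc\frac{f_1f_2}{(1+f_1)(1+f_2)}\,\dd K,
\]
which is the representation of \cite[Theorem 4]{SL}. That theorem also states that $K$ has
exchangeable increments, and its proof relies on this. The property fails in general: for
$Q_x=\delta_{z(x)}$, the mean $\E K(A)=\int_Az\,\dd\alpha_1$ need not be a function of
$\alpha_1(A)$. The proof above does not use it. For $\alpha_1=\alpha_2$, the processes in (B)
go back to Griffiths and Milne \cite{GM78}.
\end{rmk}

\begin{rmk}
The link with Dirichlet means found in \cite{SL} persists throughout case (A). Let the $A_i$ be
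disjoint, with $a_i=\alpha_1(A_i)>0$ and $b_i=\alpha_2(A_i)>0$. Given $G$, let the $\zeta_i$ be
the means of independent Dirichlet processes on $[0,R]$ with parameters $G(A_i\times\cdot)$. The
Cifarelli--Regazzini identity \cite{CR90} states that
$\E[(1-\vartheta\zeta_i)^{-a_i}\mid G]=\exp\{-\int_{A_i\times[0,R]}\log(1-\vartheta z)\,\dd G\}$.
So these $\zeta_i$ have the law of those in Lemma~\ref{lem:fd}(a), and
\[
\rho_{\bm n}=\prod_i\Big\{(q_1q_2)^{n_i}\frac{(a_i)_{n_i}}{(b_i)_{n_i}}\Big\}^{1/2}\;
\E\prod_i\zeta_i^{n_i}.
\]
\end{rmk}

\section{Illustrations}

\subsection{Margins outside the Meixner class}

The generalised gamma CRMs have $\nu(\dd x,\dd y)=\alpha(\dd x)\,y^{-1-\tau}e^{-y}\dd y$ with
$0<\tau<1$, and include the inverse Gaussian CRM. For finite non-atomic $\alpha$ they are
regular and not Meixner. The same is true of beta processes with a finite non-atomic base
measure, and of gamma CRMs whose scale is a bounded positive function of $x$ that is not almost
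everywhere constant. By Theorem~\ref{thm:main}(C), none of them has a non-trivial canonically
correlated coupling with any regular CRM.

\subsection{Equal types and unequal parameter measures}

Let $q_1=q_2$. Mass at $z=0$ does not contribute to \eqref{eq:A}, and admissibility says only
that the rest of $G$ has first marginal at most $\alpha_0=\alpha_1\wedge\alpha_2$. The
canonically correlated pairs are therefore exactly those distributed as
\[
(\mu_1^0+\mu_1^*,\ \mu_2^0+\mu_2^*).
\]
Here $(\mu_1^0,\mu_2^0)$ is a canonically correlated pair with common parameter $\alpha_0$. The
$\mu_j^*$ are CRMs of the same type with parameters $\alpha_j-\alpha_0$, independent of each
other and of that pair. The same holds for Poisson margins. In particular, mutually singular
parameter measures force independence.

\subsection{One negative binomial and one gamma margin}\label{sec:mixed}

Let $q_1=q<1$, $q_2=1$ and $\alpha_1=\alpha_2$. The measure $\alpha_1\otimes\delta_z$ is
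admissible exactly when $z\le1$. At $z=1$, $\mu_1/(1-q)$ is a Cox process directed by
$q\mu_2/(1-q)$. One might expect every admissible kernel to live on $[0,1]$, but this is false.

Fix $z_0\in(0,1)$. Choose $z_1\in(1,R)$ so close to $1$ that $\delta=\pi_{z_1}-1>0$ satisfies
$e^2\delta\le1-\pi_{z_0}$. Put $m_i=1-qz_i$, so that $m_1<m_0$. By the binomial theorem,
$b_{z_1}^{*k}$ has an atom $(-\delta)^k$ at $0$ and density
\[
(-\delta)^{k-1}\,\frac{1+\delta}{m_1}\,e^{-y/m_1}\,
L^{(1)}_{k-1}\Big(\frac{(1+\delta)y}{\delta m_1}\Big),\qquad y>0 .
\]
The Laguerre polynomial $L^{(1)}_{k-1}$ has all its zeros below $4k$, and
$|L^{(1)}_{k-1}(x)|\le ke^{x/2}$ for $x\ge0$ \cite[\S\S18.14, 18.16]{DLMF}. The density is thus
positive when the argument exceeds $4k$, and its negative part is at most
\[
e^2(1+\delta)\,m_1^{-1}\,k\,(e^2\delta)^{k-1}e^{-y/m_1}.
\]
On the other hand, $b_{z_0}^{*k}$ has an atom $(1-\pi_{z_0})^k$ at $0$ and density at least
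$\pi_{z_0}m_0^{-1}k(1-\pi_{z_0})^{k-1}e^{-y/m_0}$. So the negative part of $b_{z_1}^{*k}$ is at
most a constant times $b_{z_0}^{*k}$, uniformly in $k$. It follows that
\[
G=\alpha_1\otimes\{(1-\epsilon)\delta_{z_0}+\epsilon\,\delta_{z_1}\}
\]
is admissible for small $\epsilon>0$, although $\alpha_1\otimes\delta_{z_1}$ is not. Condition
(A2) therefore cannot be replaced by a restriction on the support.

\section{Measure-valued Markov processes}

With a gamma stationary law, subordinated Dawson--Watanabe processes with immigration have
canonically correlated two-time distributions \cite[Section 6]{SL}. Outside the Meixner class,
the only such dynamics is to resample the whole measure at a constant rate.

\begin{cor}
Let $(\xi_t)_{t\ge0}$ be a stationary, time-homogeneous Markov process such that $\xi_0$ is a
regular CRM that is not Meixner. Then $(\xi_0,\xi_t)$ is canonically correlated for every $t>0$
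if and only if there is $r\in[0,\infty]$ such that
\[
\E[\varphi(\xi_t)\mid\xi_0]=e^{-rt}\varphi(\xi_0)+(1-e^{-rt})\,\E\varphi(\xi_0)
\]
for all $t>0$ and all bounded measurable $\varphi$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(C), $(\xi_0,\xi_t)$ is canonically correlated if and only if it has
the law \eqref{eq:triv} for some $p=p_t$. We may take $c=1$, since the margins are equal. The
Markov property gives $p_{s+t}=p_sp_t$. As $0\le p_t\le1$, this means that $p_t=e^{-rt}$.
\end{proof}

\end{document}
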